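\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\eps}{\varepsilon}

\title{Pacing for Second-Price Auctions with Log-Concave Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a second-price pacing equilibrium, every buyer scales down her bids just enough to meet her budget. These equilibria are PPAD-hard to approximate, and Chen, Kroer and Kumar asked which correlated value distributions admit efficient algorithms.

We show that every log-concave distribution does, whatever its correlations and however many buyers there are. If the reserve price is a constant fraction of the largest value, we compute a $(\gamma,\gamma)$-approximate pacing equilibrium from samples, in time polynomial in the number of buyers, $1/\gamma$, and the inverse of the smallest budget. For each constant $\gamma$, we give a polynomial-time algorithm that needs no reserve price. Without log-concavity, the problem is PPAD-hard even when this fraction and $\gamma$ are both constant. Our algorithms use neither uniqueness of the equilibrium nor contraction of a dynamics. They rest on dimension-free geometric inequalities, which show that only a few degrees of freedom separate the second-price market from a first-price one.
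\end{abstract}

\section{Introduction}

Advertisers take part in many auctions under a single budget. The standard way to respect that budget is \emph{pacing}: all of a buyer's values are multiplied by one number in $[0,1]$, and the results are submitted as bids. In a \emph{pacing equilibrium} nobody overspends, and a buyer scales down her bids only if her budget binds \cite{CKSM}.

Under the first-price rule, such equilibria are easy to compute \cite{CKP}. Under the second-price rule they are not. Chen, Kroer and Kumar \cite{CKK} proved that the problem is PPAD-complete at inverse-polynomial precision. Hardness was later extended to constant precision \cite{CL}, and then to every nontrivial constant \cite{Liu}. The hard markets are made of many small niches. In each niche one buyer wins by a wide margin while another sets her price.

The first open question of \cite{CKK} is where this hardness begins: which correlated distributions of values can be handled efficiently? The known answers either restrict the size of the market \cite{YWL,HYWL}, or rely on a monotonicity or dominance condition under which simple dynamics converge \cite{BG,AK}.

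This paper answers the question for the most common shape assumption in the economics of product differentiation, namely that the joint distribution of values is \emph{log-concave} \cite{CN,BB}. The assumption allows arbitrary covariance, and it places no bound on the number of buyers or on the dimension of the market.

\subsection{Main Contributions}

There are $n$ buyers. In each auction their values are drawn from a distribution on $[0,R]^n$, and the reserve price is normalized to $1$. Budgets are stated per auction, and $B_{\min}$ is the smallest one. We use the notion of $(\delta,\gamma)$-approximate pacing equilibrium from \cite{CKK} (see Definition~\ref{def:pe}). Our main result is a fully polynomial approximation scheme.

\begin{theorem}\label{thm:fptas}
Fix $R$. There is a randomized algorithm that, given the budgets, $\gamma\in(0,1)$, and samples from any log-concave distribution on $[0,R]^n$, finds a $(\gamma,\gamma)$-approximate pacing equilibrium in time polynomial in $n$, $1/\gamma$ and $1/B_{\min}$.
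\end{theorem}

If the precision is fixed instead, the bound on $R$ is not needed.

\begin{theorem}\label{thm:ptas}
Fix $\gamma\in(0,1)$. There is a randomized algorithm that, given the budgets and samples from any log-concave distribution on $[0,R]^n$, finds a $(\gamma,\gamma)$-approximate pacing equilibrium in time polynomial in $n$, $R$ and $1/B_{\min}$.
\end{theorem}

Theorem~\ref{thm:ptas} extends to unbounded values and to auctions with no reserve price (Appendix~\ref{app:reserve}). Log-concavity cannot be dropped from either theorem: for general distributions the problem is PPAD-hard with $R=8$ and $\gamma=1/100$ (Appendix~\ref{app:hard}).

\noindent\textbf{Implications.}
Theorem~\ref{thm:fptas} reaches precision $1/n^c$ for every constant $c$, which is the regime of the hardness theorem of \cite{CKK}. So unless PPAD has randomized polynomial-time algorithms, no reduction can reproduce that theorem with log-concave values and a bounded ratio $R$. Correlation is therefore not in itself the source of the hardness.

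The algorithm also does more than find one equilibrium. After an arbitrarily small smoothing of the values, it produces a polynomial-size list that contains a $(1+\gamma)$-approximation of the multipliers of \emph{every} exact equilibrium.

These are results about complexity. The exponents are very large, the algorithms are centralized, and we do not obtain a bound that is polynomial in $R$ and $1/\gamma$ at the same time.

\subsection{Techniques Used}

A buyer's \emph{discount} is the gap between what she bids on the goods she wins and what she pays for them. If the equilibrium discounts were known, we could add them to the budgets and solve a first-price market. Both algorithms search for these inflated budgets.

For Theorem~\ref{thm:ptas}, we show that few buyers can have a discount that is a constant fraction of their budget. By log-concavity, such a buyer must win a constant share of the goods that sell at her price level or below. A volume argument then bounds the number of price levels. Trying all sets of such buyers would still take quasi-polynomial time. We instead find them one at a time, using a comparison principle that always places one of them on a short list.

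At inverse-polynomial precision every buyer's discount matters, so Theorem~\ref{thm:fptas} needs a different idea. We show that the error in the inflated budgets can be halved after guessing a \emph{constant} number of bits. Repeating this $O(\log(1/\gamma))$ times costs a polynomial factor.

Two inequalities make the halving possible. The first says that a suitable power of a buyer's first-price spend is convex in the inverse multipliers. This confines the unknown correction to an explicit ellipsoid. The second says that the response to a bounded relative change of budgets has no spikes: if some multiplier moves, then so do the winning multipliers on a constant fraction of all goods. It implies that the ellipsoid has only a constant number of long axes, and it turns an average error bound into a bound for every buyer.

\subsection{Log-Concave Values in Internet Advertising}

Log-concave distributions include the uniform distribution on any convex body, Gaussians with any covariance conditioned on a box, and products of uniform or exponential distributions. The class is closed under linear maps and under adding independent log-concave noise.

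For example, suppose each impression has a log-concave feature vector, of any dimension, and each advertiser's value is a nonnegative affine function of the features. Then the vector of values is log-concave. The class also contains markets in which one buyer always wins by a wide margin, such as independent uniform values on disjoint intervals. It does not contain lognormal values or general mixtures of user segments.

\subsection{Additional Related Work}

The stochastic model of pacing goes back to \cite{BBW}. Balseiro and Gur \cite{BG} prove convergence of adaptive pacing when the spend map is strongly monotone. The closest work to ours is by Afiouni and Kroer \cite{AK}. They prove uniqueness, convergence and polynomial-time computability under \emph{own-spend dominance}, which they verify for logit markets with many comparable rivals. That condition fails when a buyer wins by a margin. Exact equilibria can be found in polynomial time with a constant number of buyers \cite{YWL} or goods \cite{HYWL}. Chen, Morgenstern and Yang \cite{CMY} obtain tractability and convergence results for diffuse value distributions. For our problem a density is not enough, since Lemma~\ref{lem:smooth} can be applied to the hard instances.

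Several of our tools have precedents. The comparison principle and the ascending procedure for first-price markets follow \cite{Borgs,CKP}, and random perturbation of bids is also from \cite{Borgs}. Caplin and Nalebuff \cite{CN} used the theorems of Pr\'ekopa and Borell to prove concavity of a firm's demand, and Lemma~\ref{lem:convex} is a multiplicative counterpart of their result. M\'erigot, Delalande and Chazal \cite{MDC} used the Brunn--Minkowski inequality to prove stability of potentials in optimal transport. Lemma~\ref{lem:spike} combines that idea with the contact-set argument behind the Alexandrov--Bakelman--Pucci estimate (see \cite{Cabre}). The decay of markups with the number of competitors, for independent light-tailed tastes, is studied in \cite{Gabaix}.

\section{Model}

A market consists of $n$ buyers, budgets $B_j>0$, and a distribution $\mu$ of value vectors $v\in[0,R]^n$, where $R\ge2$. Buyer $j$ chooses a multiplier $\alpha_j\in[0,1]$ and bids $b_j=\alpha_jv_j$. We represent the reserve price by a buyer $0$ with $v_0=\alpha_0=1$, and write $h=\max_{0\le j\le n}b_j$. The price $p$ is the larger of $1$ and the second-highest of $b_1,\dots,b_n$.

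\begin{definition}[Approximate Pacing Equilibria]\label{def:pe}
Multipliers $\alpha$ and an allocation rule $x(v)\in[0,1]^n$ with $\sum_jx_j\le1$ form a \emph{$(\delta,\gamma)$-approximate pacing equilibrium} (approximate PE) if:
\begin{itemize}
\item[(a)] $x_j(v)>0$ implies $b_j\ge(1-\delta)h$;
\item[(b)] $h>1$ implies $\sum_jx_j(v)=1$;
\item[(c)] $\E[x_jp]\le B_j$;
\item[(d)] $\E[x_jp]<(1-\gamma)B_j$ implies $\alpha_j=1$.
\end{itemize}
\end{definition}

Condition (d) is slightly stronger than in \cite{CKK}, where $\alpha_j\ge1-\gamma$ is enough.

Our algorithms receive independent samples from $\mu$, and we count arithmetic operations. Whenever they need an expectation, they estimate it to inverse-polynomial accuracy by an empirical mean. By Hoeffding's inequality and a union bound, all these estimates are accurate with probability $0.99$, and we assume that they are. We write $\E[X;A]$ for $\E[X\one_A]$, and set $\Lambda=16R/\min\{1,B_{\min}\}$.

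The distribution $\mu$ is \emph{log-concave} if
\begin{equation}\label{eq:lc}
\mu\big((1-\theta)A+\theta A'\big)\ge\mu(A)^{1-\theta}\mu(A')^{\theta}
\end{equation}
for all convex sets $A,A'$ and all $\theta\in[0,1]$. We use the following classical results.

\begin{fact}[\cite{Prekopa,Borell}]\label{fact:lc}
Log-concavity is preserved by linear maps, convolution, and conditioning on a convex set. An absolutely continuous distribution is log-concave if and only if it has a log-concave density. In that case \eqref{eq:lc} also holds for the $(n-1)$-dimensional integrals of the density over convex sets lying in parallel hyperplanes.
\end{fact}

\begin{fact}[\cite{Borell}]\label{fact:borell}
If $g\ge0$ and $g^{-1/(n+2)}$ is convex on $\R^n$, then $\nu(A)=\int_Ag$ satisfies
$\nu((1-\theta)A+\theta A')^{-1/2}\le(1-\theta)\nu(A)^{-1/2}+\theta\,\nu(A')^{-1/2}$ for convex $A,A'$.
\end{fact}

\begin{fact}[\cite{BP}]\label{fact:tail}
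A nonnegative log-concave random variable $X$ with mean $t$ satisfies $\Pr[X\ge t/2]\ge e^{-1/2}$ and $\Pr[X> st]\le e^{1-s}$. Hence $\E[X;X>st]\le(s+1)e^{1-s}t$.
\end{fact}

\begin{lemma}[Smoothing]\label{lem:smooth}
It suffices to find $(0,\gamma/2)$-approximate PE when $\mu$ has a $C^2$ density whose partial derivatives of order at most two have $L^1$ norm $O(1/\gamma^2)$. The reduction preserves log-concavity and increases $R$ by at most $1$.
\end{lemma}
\begin{proof}
Let $\tau=\gamma/4$. Add to each value independent noise with density proportional to $s^3(\tau-s)^3$ on $[0,\tau]$. The perturbed distribution has the stated properties. Take a $(0,\gamma/2)$-approximate PE of the perturbed market, and allocate each good according to the perturbed bids. The noise raises each bid, and hence $h$ and $p$, by an amount in $[0,\tau]$. Since $h,p\ge1$, conditions (a) and (b) hold with $\delta=\tau$. Each true expected payment lies between $1/(1+\tau)$ times the perturbed one and the perturbed one, which gives (c) and (d).
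\end{proof}

From now on $\mu$ is log-concave and smooth in this sense, so ties have probability zero.

\subsection{Connections to First-Price Pacing}

For $\alpha\in\R^n_{>0}$, let $w(v)\in\{0,\dots,n\}$ be the highest bidder. Let $p_j=\max_{k\ne j}b_k$, where the maximum includes $k=0$. Buyer $j$ wins on the convex set $C_j=\{b_j\ge p_j\}$. Define her first-price spend, second-price spend and \emph{discount} by
\[
F_j=\E[b_j;C_j],\qquad S_j=\E[p_j;C_j],\qquad U_j=F_j-S_j=\E[(b_j-p_j)^+].
\]
For $\alpha\le\one$ we have $\mu(C_j)\le S_j\le F_j\le RS_j$ and $\sum_jF_j\le R$.

Integrating over bids instead of values moves the dependence on $u=\log\alpha$ into the density. Hence $\mu(C_j)$, $F_j$ and $S_j$ are $C^2$ functions of $u$, and their first two derivatives are bounded by $\mathrm{poly}(R/\gamma)$ when $\alpha\le2\cdot\one$.

Brouwer's theorem, applied to $\alpha\mapsto\alpha+B-S(\alpha)$ clipped to $[1/(2R),1]^n$, gives an exact equilibrium. Fix any exact equilibrium $\alpha^*$, and mark its quantities with a star. Define the \emph{inflated budgets} $B^*_j=B_j+U^*_j\le RB_j$. Then
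\[
F^*_j\le B^*_j\quad\text{for all $j$, with equality if }\alpha^*_j<1 .
\]
In other words, $\alpha^*$ is a first-price pacing equilibrium for the budgets $B^*$.

We will also need first-price markets with adjusted payments. A \emph{weight} is a computable function $\rho(v,b)\in(0,2]$ that is nondecreasing and Lipschitz in $\log b$, with a polynomially bounded Lipschitz constant. Put $F^\rho_j=\E[b_j\,\rho(v,b_j);C_j]$. When $\rho$ is omitted, it equals $1$.

\begin{lemma}[Comparison]\label{lem:compare}
Suppose $\Delta=\max_k\log(\alpha'_k/\alpha_k)>0$ is attained at $j$. Then $C_j(\alpha)\subseteq C_j(\alpha')$ and $F^\rho_j(\alpha')\ge e^{\Delta}F^\rho_j(\alpha)$.
\end{lemma}
\begin{proof}
Buyer $j$'s bids grow by the factor $e^\Delta$, and no other bid grows by more.
\end{proof}

\begin{lemma}\label{lem:solve}
There is a procedure $\Solve(\hat B,\kappa,\rho)$ that, for $\hat B\ge B$ and $\kappa\in(0,1)$, runs in time $\mathrm{poly}(n,\Lambda,1/\gamma,1/\kappa)$ and returns $\alpha\in(0,1]^n$ such that $F^\rho_j\le\hat B_j$ for all $j$, and $F^\rho_j\ge e^{-\kappa}\hat B_j$ whenever $\alpha_j<1$.
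\end{lemma}
\begin{proof}
Start with every $\alpha_j=1/(2R)$, where nobody spends. While some $j$ with $\alpha_j<1$ has estimated spend below $e^{-\kappa/2}\hat B_j$, multiply $\alpha_j$ by $e^s$, capping it at $1$. This does not raise anyone else's spend. It raises her own by at most $s$ times a polynomial, because $\mu(C_j)$ and the integrand are Lipschitz in $\log\alpha_j$. So for an inverse-polynomial $s$, no budget is ever exceeded. There are $O(n\log(2R)/s)$ steps.
\end{proof}

Let $\dist(\alpha,\alpha')=\max_j|\log(\alpha_j/\alpha'_j)|$. A budget vector $\hat B$ is \emph{$\eta$-accurate} if $\dist(\hat B,B^*)\le\eta$. Multipliers $\alpha\le\one$ are \emph{$\eta$-balanced} if $F_j\le e^\eta B^*_j$ for all $j$, and $F_j\ge e^{-\eta}B^*_j$ whenever $\alpha_j<1$. If $\alpha$ is $\eta$-balanced, then
\begin{equation}\label{eq:bal}
\alpha_j>\alpha^*_j\ \Longrightarrow\ F^*_j=B^*_j\ge e^{-\eta}F_j,
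\qquad
\alpha_j<\alpha^*_j\ \Longrightarrow\ F_j\ge e^{-\eta}B^*_j\ge e^{-\eta}F^*_j .
\end{equation}
By Lemma~\ref{lem:compare}, this gives $\dist(\alpha,\alpha^*)\le\eta$. In particular, if $\hat B$ is $\eta$-accurate, then $\Solve(\hat B,\eta)$ is within distance $2\eta$ of $\alpha^*$. The next lemma goes in the other direction.

\begin{lemma}\label{lem:update}
Suppose $\dist(\alpha,\alpha^*)\le\Delta\le1/20$ and $F_j(\alpha)\le2B^*_j$ for all $j$. If $\hat U_j\ge0$ estimates $U_j(\alpha)$ to within $\Delta B_j/2$, then $B+\hat U$ is $6\Delta$-accurate.
\end{lemma}
\begin{proof}
We have
\[
U_j-U^*_j\le\E\big[(b_j-b^*_j)+(p^*_j-p_j);C_j\big]\le(e^\Delta-e^{-\Delta})F_j,
\]
and symmetrically $U^*_j-U_j\le(e^\Delta-e^{-\Delta})F^*_j$. So $|B_j+\hat U_j-B^*_j|\le4.6\Delta B^*_j$.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Given $\alpha$ with $\dist(\alpha,\alpha^*)\le\eps$, we can compute $\alpha'$ such that $S_j(\alpha')\le e^{8\eps}B_j$ for all $j$, and $S_j(\alpha')\ge e^{-9\eps}B_j$ whenever $\alpha'_j<1$.
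\end{lemma}
\begin{proof}
Let $\rho(v)$ be the ratio $p/h$ under $\alpha$, and let $\alpha'=\Solve(B,\eps,\rho)$. Moving the multipliers by distance $\Delta$ changes $p/h$ by a factor of at most $e^{2\Delta}$. Hence $F^\rho_j(\alpha^*)$ is within a factor $e^{2\eps}$ of $S^*_j$. Lemma~\ref{lem:compare}, applied in both directions, gives $\dist(\alpha',\alpha^*)\le3\eps$. So $\dist(\alpha',\alpha)\le4\eps$, and $S_j(\alpha')$ is within a factor $e^{8\eps}$ of $F^\rho_j(\alpha')$.
\end{proof}

Take $\eps=\gamma/50$ and work with the budgets $e^{-10\eps}B$. Then the output of Lemma~\ref{lem:round} is a $(0,\gamma/2)$-approximate PE for $B$, with enough slack to be certified by sampling. So to prove either theorem, \emph{it suffices to produce a polynomial-size list of multiplier vectors, one of which is within distance $\gamma/50$ of $\alpha^*$}. We then round and test each entry.

\section{Constant Precision}

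This section proves the following proposition, which implies Theorem~\ref{thm:ptas} by taking $\eps=\gamma/100$.

\begin{proposition}\label{prop:coarse}
Fix $\eps\in(0,1/2)$. In time $\mathrm{poly}(n,1/\gamma)\cdot\Lambda^{O_\eps(1)}$ we can compute a list containing some $\alpha$ with $\dist(\alpha,\alpha^*)\le2\eps$ and $F_j(\alpha)\le B^*_j$ for all $j$.
\end{proposition}

Call buyer $j$ \emph{powerful} if $U^*_j>\eps B_j$. For every other buyer, $B_j$ is already a good estimate of $B^*_j$. We first show that there are few powerful buyers, and then explain how to find them. Throughout the section, $q$ denotes a positive constant that depends only on $\eps$ and may shrink from line to line. All sets are subsets of $[0,R]^n$.

\subsection{Structure of the Powerful Buyers}

For a powerful buyer $j$, let $m_j=\mu(C^*_j)$, and let $t_j=F^*_j/m_j$ be her average winning bid. Her margin $G_j=b^*_j-p^*_j$ is a concave function of $v$. Since $U^*_j>\eps B_j\ge\eps S^*_j$, we have
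\begin{equation}\label{eq:power}
U^*_j\ge\frac{\eps}{2}\,t_jm_j\qquad\text{and}\qquad m_j\ge\frac{U^*_j}{R}\ge\frac{\eps}{\Lambda}.
\end{equation}
Let $K_t=\{h^*\le t\}$, which is convex. Fix $c\ge4$ with $(c+1)e^{1-c}\le\eps/4$, and define the convex set $A_j=K_{ct_j}\cap\{G_j\ge\eps t_j/8\}$.

\begin{lemma}\label{lem:share}
If $j$ is powerful, then $\mu(A_j)\ge qm_j$. Moreover, $\mu(K_{c't_j})\le e^{4c'/\eps}m_j$ for every $c'\ge c$.
\end{lemma}
\begin{proof}
Let $K=K_{c't_j}$. Conditioned on $C^*_j$, the bid $b^*_j$ is log-concave with mean $t_j$. By Fact~\ref{fact:tail}, the goods outside $K$ contribute at most $\eps t_jm_j/4$ to $U^*_j$. So \eqref{eq:power} gives
\[
\E[G_j;C^*_j\cap K]\ge\eps t_jm_j/4.
\]
With $c'=c$ we have $G_j\le ct_j$ on $K$, and therefore $\mu(A_j)\ge\eps m_j/(8c)$.

Next, the function $\varphi(s)=\mu(K\cap\{G_j\ge s\})$ is log-concave by \eqref{eq:lc}. It satisfies $\varphi(-c't_j)=\mu(K)$ and $\varphi(0)\le m_j$. Let $D=\log(\mu(K)/\varphi(0))$, and assume $D>0$. Then $\varphi(s)\le m_je^{-Ds/(c't_j)}$ for $s\ge0$. Integrating over $s\ge 0$ gives $\eps t_jm_j/4\le c't_jm_j/D$, so $D\le4c'/\eps$.
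\end{proof}

\begin{lemma}\label{lem:count}
There are $O_\eps(\log\Lambda/\log\log\Lambda)$ powerful buyers.
\end{lemma}
\begin{proof}
Let $\Gamma=16c/\eps$. The powerful buyers with $t_j\in[t/\Gamma,t]$ have disjoint sets $A_j\subseteq K_{ct}$. By Lemma~\ref{lem:share} each of these sets has measure at least $q\mu(K_{ct})$, so there are $O_\eps(1)$ such buyers. It therefore suffices to bound the length $L$ of a sequence of powerful buyers $1,\dots,L$ with $t_\ell\ge\Gamma t_{\ell+1}$.

For $j\le\ell<L$, let $\theta=t_\ell/t_j$ and $Z_j=(1-\theta)K_{ct_{\ell+1}}+\theta A_j$. Since $G_j$ is concave and $h^*$ is convex, on $Z_j$ we have
\[
G_j\ge-ct_{\ell+1}+\eps t_\ell/8>0\qquad\text{and}\qquad h^*\le2ct_\ell .
\]
So $Z_1,\dots,Z_\ell$ are disjoint subsets of $K_{2ct_\ell}$. By Lemma~\ref{lem:share},
\[
\mu(A_j)\ge q\mu(K_{ct_j})\ge q\mu(K_{ct_{\ell+1}})\qquad\text{and}\qquad\mu(K_{ct_{\ell+1}})\ge\mu(A_{\ell+1})\ge qm_{\ell+1}.
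\]
Hence $\mu(Z_j)\ge qm_{\ell+1}$ by \eqref{eq:lc}. As $\mu(K_{2ct_\ell})\le m_\ell/q$, we obtain $m_\ell\ge\ell\,q\,m_{\ell+1}$. Multiplying these inequalities and using \eqref{eq:power} gives $1\ge(L-1)!\,q^{L-1}\eps/\Lambda$.
\end{proof}

Let $i$ be a powerful buyer with the largest $t_i$, if there is any powerful buyer. She may pay far less than she bids, but no other powerful buyer can.

\begin{lemma}\label{lem:ratio}
Every powerful buyer $j\ne i$ has $B^*_j\le B_j/q$.
\end{lemma}
\begin{proof}
It is enough to show $S^*_j\ge qt_jm_j$, so assume $S^*_j<t_jm_j/100$. For $k\in\{i,j\}$, the convex set $A'_k=C^*_k\cap\{t_k/2\le b^*_k\le4t_k\}$ has measure at least $m_k/2$, by Fact~\ref{fact:tail}. By Markov's inequality, the convex set $A=A'_j\cap\{p^*_j\le t_j/10\}$ has measure at least $m_j/3$.

Let $\theta=t_j/(20t_i)$ and $Z=(1-\theta)A+\theta A'_i$. On $Z$ we have $b^*_j\ge0.475\,t_j$, $p^*_j\le0.3\,t_j$ and $b^*_i\ge t_j/40$. So $j$ wins on $Z$ and pays at least $t_j/40$. Finally, $A'_j\subseteq K_{ct_i}$, so Lemma~\ref{lem:share} gives $m_i\ge qm_j$. Thus $\mu(Z)\ge qm_j$ by \eqref{eq:lc}.
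\end{proof}

\subsection{Finding the Powerful Buyers}

We explore a tree whose nodes are budget vectors $\hat B$. At each node we compute $\alpha=\Solve(\hat B,\eps)$ and add it to the list.
\begin{itemize}
\item A root is obtained from $B$ by multiplying one coordinate by $e^{k\eps}\le R$, for an integer $k\ge0$.
\item At a node, buyer $j$ is a \emph{candidate} if there is a power of two $s\in[1,2R]$ such that, under $\alpha$, the event $\{h\le s\}$ has estimated probability at least $q/\Lambda$ and $j$ wins at least a $q$ fraction of it.
\item A child is obtained by choosing a candidate $j$ and setting $\hat B_j=e^{k\eps}B_j$, where $1\le e^{k\eps}\le1/q$.
\end{itemize}
The depth of the tree is the bound of Lemma~\ref{lem:count}. Every node has $O_\eps(\log\Lambda)$ children, so the tree has $n\cdot\Lambda^{O_\eps(1)}$ nodes.

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
Call buyer $j$ \emph{settled} if $\hat B_j\le B^*_j<e^\eps\hat B_j$. Call a node \emph{good} if $i$ is settled and every unsettled buyer has $\hat B_j=B_j$. Some root is good, and at a good node only powerful buyers can be unsettled.

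Consider a good node. We have $F_j(\alpha)\le\hat B_j\le B^*_j$ for all $j$, so $\alpha\le\alpha^*$ by Lemma~\ref{lem:compare}. Suppose that $\Delta=\max_k\log(\alpha^*_k/\alpha_k)$ exceeds $2\eps$, and let $j$ attain it. We show that $j$ is an unsettled candidate. By Lemma~\ref{lem:ratio}, some child is then good and has one more settled buyer. By Lemma~\ref{lem:count}, we reach a good node with $\Delta\le2\eps$ within the allowed depth.

Since $\alpha_j<1$, we have $F_j(\alpha)\ge e^{-\eps}\hat B_j$. Lemma~\ref{lem:compare} gives $B^*_j\ge F^*_j>e^{\eps}\hat B_j$, so $j$ is unsettled. In particular $j$ is powerful and $j\ne i$. By Lemma~\ref{lem:ratio},
\[
\E[b^*_j;C_j(\alpha)]\ge F_j(\alpha)\ge qt_jm_j .
\]
Also $C_j(\alpha)\subseteq C^*_j$. So by Fact~\ref{fact:tail} there is a constant $c'\ge c$ such that the set $C_j(\alpha)\cap\{b^*_j\le c't_j\}$ has measure at least $qm_j$.

On this set, $h\le s_0:=e^{-\Delta}c't_j$. Let $s$ be the power of two in $[s_0,2s_0)$. Since $h^*\le e^\Delta h$ everywhere, the event $\{h\le s\}$ lies in $K_{2c't_j}$, which has measure at most $m_j/q$ by Lemma~\ref{lem:share}. So $j$ wins a constant fraction of this event, and the event has probability at least $q/\Lambda$ by \eqref{eq:power}. If $s>2R$, the same event is given by a power of two in $[R,2R]$. Thus $j$ is a candidate, provided that the thresholds in the algorithm are small enough.
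\end{proof}

\section{Inverse-Polynomial Precision}

In this section $R$ is fixed, and constants in $O(\cdot)$ may depend on it. Our goal is the following proposition.

\begin{proposition}\label{prop:refine}
There is a constant $\eta_0>0$ with the following property. Given $\eta\le\eta_0$ and $\hat B\ge B$, we can compute $O(1)$ budget vectors, each at least $B$, in time $\mathrm{poly}(n,\Lambda,1/\gamma,1/\eta)$. If $\hat B$ is $\eta$-accurate, then one of them is $(\eta/2)$-accurate.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Proposition~\ref{prop:coarse} with $\eps=\eta_0/12$, followed by Lemma~\ref{lem:update}, gives a polynomial-size list containing an $\eta_0$-accurate vector. Apply Proposition~\ref{prop:refine} to every entry, for $O(\log(1/\gamma))$ rounds. The list grows by a factor $(1/\gamma)^{O(1)}$ and then contains a $(\gamma/100)$-accurate vector. Running $\Solve$ on that vector gives multipliers within distance $\gamma/50$ of $\alpha^*$.
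\end{proof}

We first prove the two geometric inequalities, then derive a spectral bound from them, and finally describe the refinement step.

\subsection{Two Inequalities for First-Price Spend}

\begin{lemma}[Convexity]\label{lem:convex}
For each $j$, the function $(\alpha_jF_j(\alpha))^{-1/2}$, with values in $(0,\infty]$, is convex in $\beta=(1/\alpha_1,\dots,1/\alpha_n)$.
\end{lemma}
\begin{proof}
Let $f$ be the density of $\mu$, and set $\beta_0=1$. Change variables to $z_k=v_k/v_j$ for $k\in\{0,\dots,n\}\setminus\{j\}$, so that $z_0=1/v_j$. The Jacobian is $z_0^{-(n+1)}$, and $C_j$ becomes the box $\{z_k\le\beta_k/\beta_j\text{ for all }k\}$. Hence $\E[v_j;C_j]$ is the integral over this box of
\[
g(z)=z_0^{-(n+2)}f(v(z)),\qquad z_0>0 .
\]
The function $f^{-1/(n+2)}$ is convex, because $f$ is log-concave. Now $g^{-1/(n+2)}=z_0\,f^{-1/(n+2)}(v(z))$ is its perspective, restricted to an affine subspace, so it is convex too. By Fact~\ref{fact:borell}, $\E[v_j;C_j]^{-1/2}$ is a convex function of $(\beta_k/\beta_j)_{k\ne j}$. Taking a perspective once more, $\beta_j\,\E[v_j;C_j]^{-1/2}=(\alpha_jF_j)^{-1/2}$ is convex in $\beta$.
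\end{proof}

The second inequality says that a group of buyers who win few goods cannot raise their multipliers above the rest without a large increase in someone's spend. Whenever $y=\log(\alpha'/\alpha)$, we set $y_0=0$.

\begin{lemma}[No spikes]\label{lem:spike}
Let $\alpha\le\one$, let $y=\log(\alpha'/\alpha)$, and suppose $\Delta=\max_jy_j\in(0,1]$. Suppose that $F_j(\alpha)>0$ and $F_j(\alpha')\le e^\eta F_j(\alpha)$ for every $j$ with $y_j>0$. If $w$ is the winner under $\alpha$, then
\[
\Pr[\,y_w\ge\Delta/2\,]\ge\exp(-6R\eta/\Delta).
\]
\end{lemma}
\begin{proof}
Note that $\Delta\le\eta$ by Lemma~\ref{lem:compare}. We describe each good by its vector $b$ of bids under $\alpha$, which has a log-concave density. Let $\theta=\Delta/(2R)$, and let $M$ be the probability in the statement.

For $0\le j\le n$, let $Y_j$ be the convex set of goods on which $j$ maximizes $e^{y_k}(1+\theta b_k)$ over $0\le k\le n$. A maximizer has $y_j\ge\Delta-\theta R=\Delta/2$. So the sets $Y_j$ with $y_j\ge\Delta/2$ cover all goods, while the corresponding sets $C_j(\alpha)$ have total measure $M$. Hence some $j$ with $y_j\ge\Delta/2$ satisfies $m'\ge m/M$, where $m=\mu(C_j(\alpha))>0$ and $m'=\mu(Y_j)$.

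\emph{Mixing the two sets.} Take $b\in C_j(\alpha)$ with $b_j=t\in[1,R]$, and $b'\in Y_j$ with $b'_j=t'\in[0,R]$. Put
\[
\lambda=\frac{\theta t}{1+\theta t},\qquad\bar b=(1-\lambda)b+\lambda b'=\frac{b+\theta t\,b'}{1+\theta t}.
\]
For every $0\le k\le n$ we have $\bar b_k\le t(1+\theta b'_k)/(1+\theta t)$, with equality for $k=j$. By the definition of $Y_j$, buyer $j$ maximizes $e^{y_k}\bar b_k$. That is, $\bar b\in C_j(\alpha')$.

Let $a(\cdot)$, $a'(\cdot)$ and $\bar a(\cdot)$ be the integrals of the density over the slices of $C_j(\alpha)$, $Y_j$ and $C_j(\alpha')$ at a given value of the $j$-th coordinate. Fact~\ref{fact:lc} gives
\[
\bar a(\bar t)\ge a(t)^{1-\lambda}a'(t')^{\lambda},\qquad\text{where }\ \bar t=\frac{t(1+\theta t')}{1+\theta t}\ge\frac{t}{1+\theta R}.
\]

\emph{Integrating over slices.} The functions $a$ and $a'$ are log-concave, so they are positive and continuous inside their supports. Let $t(s)$ and $t'(s)$, for $s\in(0,1)$, be the quantile functions of the densities $a/m$ and $a'/m'$. Then $a(t)\,\dot t=m$ and $a'(t')\,\dot t'=m'$. Differentiating $\bar t$ and using the AM--GM inequality,
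\[
\frac{d\bar t}{ds}=\frac{1+\theta t'}{(1+\theta t)^2}\,\dot t+\lambda\,\dot t'
\ \ge\ \frac{(1-\lambda)\dot t+\lambda\dot t'}{1+\theta R}
\ \ge\ \frac{(\dot t)^{1-\lambda}(\dot t')^{\lambda}}{1+\theta R}.
\]
Since $\lambda\ge\theta/2$ and $m'/m\ge1/M\ge1$, it follows that
\[
e^{-y_j}F_j(\alpha')\ \ge\ \int_0^1\bar t\,\bar a(\bar t)\,\frac{d\bar t}{ds}\,ds
\ \ge\ \frac{m}{(1+\theta R)^2}\int_0^1t(s)\Big(\frac{m'}{m}\Big)^{\lambda}ds
\ \ge\ e^{-\Delta}M^{-\theta/2}F_j(\alpha).
\]
Therefore $\eta\ge-\Delta/2+(\Delta/4R)\log(1/M)$. With $\Delta\le\eta$, this gives $\log(1/M)\le6R\eta/\Delta$.
\end{proof}

\subsection{The Spectrum of the Spend Jacobian}

Fix $\alpha\le\one$. Let $D=\operatorname{diag}(F_1,\dots,F_n)$, and let $J$ be the Jacobian of $F$ with respect to $u=\log\alpha$. Since $F$ is the gradient of $\E[h]$, the matrix $J$ is symmetric. Its off-diagonal entries are nonpositive. By Lemma~\ref{lem:compare}, applied to a common increase of all multipliers, $J\one\ge D\one$. Hence $J\succeq D\succeq0$. If $F_j=0$, then $F_j$ is at its minimum, so row and column $j$ of $J$ vanish.

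\begin{lemma}\label{lem:spectrum}
For each $\eps\in(0,1)$ there is a constant $k_0=k_0(\eps,R)$ such that $z^\top Dz\le2\eps\,z^\top Jz$ on a subspace of codimension at most $k_0$.
\end{lemma}
\begin{proof}
Discard the buyers with $F_j=0$. Then $J$ is strictly diagonally dominant with nonpositive off-diagonal entries, so $g=J^{-1}$ is entrywise nonnegative. The matrix $P=J^{-1}D$ satisfies $P\one\le\one$. Write $F(E)=\sum_{j\in E}F_j$, and let $\pi=(\eps/2)e^{-12R/\eps}$. We claim that
\begin{equation}\label{eq:ui}
F(E)\le\pi\quad\Longrightarrow\quad P\one_E\le\eps\one .
\end{equation}
To see this, let $E$ be nonempty, $y=P\one_E$ and $\Delta=\max_jy_j$. By symmetry, $\sum_jF_jy_j=(P\one)^\top D\one_E\le F(E)$. For small $s>0$, replacing $\alpha$ by $\alpha e^{sy}$ changes $\log F_j$ by $s\one_E(j)+o(s)\le2s$. Lemma~\ref{lem:spike} and $F_j\ge\mu(C_j)$ then give $F(\{j:y_j\ge\Delta/2\})\ge e^{-12R/\Delta}$. So $F(E)\ge(\Delta/2)e^{-12R/\Delta}$, which proves \eqref{eq:ui}.

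Now write $A=D^{1/2}J^{-1}D^{1/2}$ as $A_1+A_2$, where $A_2$ keeps the entries with $g_{jk}>1/\pi$. For each $j$, the set $E_j=\{k:g_{jk}>1/\pi\}$ has $F(E_j)\le\pi\sum_kg_{jk}F_k\le\pi$. By \eqref{eq:ui}, $\sum_{k\in E_j}g_{jk}F_k\le\eps$. The Schur test with the vector $(\sqrt{F_j})_j$ gives $\|A_2\|\le\eps$. Meanwhile,
\[
\|A_1\|_{\mathrm{Frob}}^2\le\frac1\pi\sum_{j,k}F_j\,g_{jk}F_k\le\frac R\pi .
\]
So $A$ has at most $R/(\pi\eps^2)$ eigenvalues above $2\eps$. It has the same eigenvalues as $J^{-1/2}DJ^{-1/2}$, and the lemma follows.
\end{proof}

\subsection{Halving the Error}

We need one more identity. It shows that a balanced profile and $\alpha^*$ give most goods to buyers whose multipliers have moved by almost the same factor.

\begin{lemma}\label{lem:energy}
Let $\alpha$ be $\eta$-balanced with $\eta\le1$. Put $y=\log(\alpha/\alpha^*)$ and $g=\log(h/h^*)$, and let $w,w^*$ be the winners under $\alpha,\alpha^*$. Then $y_{w^*}\le g\le y_w$, and
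\[
\E[\,y_w-y_{w^*}\,]+\E[\,g^2\,]\ \le\ \sum_jy_j(F_j-F^*_j)\ \le\ 4R\eta^2 .
\]
\end{lemma}
\begin{proof}
The first claim follows from $h\ge b_{w^*}$ and $h^*\ge b^*_w$. The sum equals
\[
\E[hy_w-h^*y_{w^*}]=\E\big[h(y_w-g)+h^*(g-y_{w^*})+(h-h^*)g\big].
\]
Since $h,h^*\ge1$, this gives the lower bound. By \eqref{eq:bal}, the $j$-th term of the sum is at most $\eta(e^\eta-1)(F_j+F^*_j)$, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
Let $\eps$ and $\eta_0$ be small constants, to be chosen at the end. The constants in $O(\cdot)$ in the error estimates below do not depend on them. Assume that $\hat B$ is $\eta$-accurate. The running time and the number of outputs do not depend on this assumption.

\emph{Step 1: the correction lies in an ellipsoid.}
Compute $\alpha^+=\Solve(e^{2\eta}\hat B,\eta)$, and mark its quantities with a plus. This profile is $3\eta$-balanced, and $F^+_j\ge B^*_j$ whenever $\alpha^+_j<1$. So $\alpha^+\ge\alpha^*$ by Lemma~\ref{lem:compare}. We have
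\[
F^*_j\ge e^{-3\eta}F^+_j\qquad\text{for every $j$.}
\]
Indeed, if $\alpha^*_j<1$ then $F^*_j=B^*_j$. If $\alpha^*_j=1$ then $\alpha^+_j=1$ and $C^+_j\subseteq C^*_j$.

Let $r_j=\alpha^+_j/\alpha^*_j-1\in[0,4\eta]$, and take $J$ and $D$ at $\alpha^+$. The segment $\beta_j(s)=(1+sr_j)/\alpha^+_j$, for $s\in[0,1]$, joins the inverse multipliers of $\alpha^+$ to those of $\alpha^*$. Suppose $F^+_j>0$. By Lemma~\ref{lem:convex}, $\Phi=(\alpha_jF_j)^{-1/2}$ is convex along this segment, so
\[
\frac12\Big(r_j+\frac{(Jr)_j}{F^+_j}\Big)=\frac{\Phi'(0)}{\Phi(0)}\le\frac{\Phi(1)}{\Phi(0)}-1\le e^{3\eta}-1 .
\]
Hence $(Jr)_j\le8\eta F^+_j$, which also holds if $F^+_j=0$. Multiplying by $r_j\ge0$ and summing gives $r^\top Jr\le32R\eta^2$.

\emph{Step 2: guessing the correction on average.}
Using samples and finite differences, compute symmetric matrices with
\[
J+\tfrac1{2n}I\preceq\hat J\preceq J+\tfrac1nI\qquad\text{and}\qquad D\preceq\hat D\preceq D+\tfrac{\eps}{2n}I .
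\]
Then $\hat D\preceq D+\eps\hat J$. By Lemma~\ref{lem:spectrum}, the matrix $H=\hat J^{-1/2}\hat D\hat J^{-1/2}$ has at most $k_0$ eigenvalues above $3\eps$, and its norm is at most $2$. The unknown vector $\xi=\hat J^{1/2}r$ has $|\xi|^2\le48R\eta^2$.

Consider the ball of radius $\sqrt{48R}\,\eta$ in the span of the top $k_0$ eigenvectors of $H$, and take a $\sqrt\eps\,\eta$-net of it. The size of the net depends only on $\eps$ and $R$. For each point $\tilde\xi$ of the net, let $\tilde r$ be $\hat J^{-1/2}\tilde\xi$ with its coordinates clipped to $[0,4\eta]$, and carry out the remaining steps. We analyze the point nearest to the projection of $\xi$, for which
\[
\sum_jF^+_j(r_j-\tilde r_j)^2\le(\xi-\tilde\xi)^\top H(\xi-\tilde\xi)=O(\eps\eta^2).
\]
Set $r_0=\tilde r_0=0$, and define a \emph{target} for the highest bid by $T(v)=h^+(v)/(1+\tilde r_{w^+(v)})$. Then
\[
|\log(h^*/T)|\le\big(\log(1+r_{w^+})-\log(h^+/h^*)\big)+|r_{w^+}-\tilde r_{w^+}| .
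\]
We bound the first term by Lemma~\ref{lem:energy}, applied to $\alpha^+$. We bound the second by the Cauchy--Schwarz inequality and $\mu(C^+_j)\le F^+_j$. This gives
\begin{equation}\label{eq:target}
\E|\log(h^*/T)|=O(\eta^2+\sqrt\eps\,\eta).
\end{equation}

\emph{Step 3: steering the market toward the target.}
We now surcharge bids above the target and subsidize bids below it. Let $\psi(s)$ be $s/\eps$ clipped to $[-2\eta,2\eta]$, let $\rho(v,b)=\exp\psi(\log(b/T(v)))$, and compute $\alpha=\Solve(\hat B,\eta,\rho)$. Since $|\log\rho|\le2\eta$, the profile $\alpha$ is $4\eta$-balanced. Define $y$, $g$ and $w$ as in Lemma~\ref{lem:energy}.

If $y_j>0$, then $F^*_j=B^*_j\ge e^{-\eta}F^\rho_j$. If $y_j<0$, then $\alpha_j<1$, so $F^*_j\le B^*_j\le e^{2\eta}F^\rho_j$. In the two cases, respectively,
\[
F_j-F^*_j\le\E[\,h(1-e^{-\eta}\rho);C_j\,],\qquad F^*_j-F_j\le\E[\,h(e^{2\eta}\rho-1);C_j\,].
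\]
Both integrands are at most $5R\eta$. They are nonpositive wherever $\log(h/T)$ has the sign of $y_j$ and absolute value at least $2\eps\eta$. So wherever they are positive, $|y_w|\le2\eps\eta+|\log(h/T)-y_w|$. Therefore
\[
\sum_jy_j(F_j-F^*_j)\le5R\eta\,\Big(2\eps\eta+\E|\log(h^*/T)|+\E[y_w-g]\Big).
\]
By \eqref{eq:target} and Lemma~\ref{lem:energy}, the right side is $O((\eta+\sqrt\eps)\,\eta^2)$. A second use of Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:l2}
\E[g^2]=O\big((\eta+\sqrt\eps)\,\eta^2\big).
\end{equation}

\emph{Step 4: from the average to every buyer.}
Let $\Delta=\max_j|y_j|\le4\eta$, and suppose $\Delta>\eta/12$. By \eqref{eq:bal}, the hypotheses of Lemma~\ref{lem:spike} hold in both directions, with $4\eta$ in place of $\eta$.

If $\Delta=\max_jy_j$, apply the lemma to the pair $(\alpha^*,\alpha)$ and use $g\ge y_{w^*}$. Otherwise apply it to $(\alpha,\alpha^*)$ and use $g\le y_w$. Either way, $|g|\ge\Delta/2$ with probability at least $e^{-24R\eta/\Delta}\ge e^{-288R}$. Hence $\E[g^2]\ge e^{-288R}\eta^2/576$. This contradicts \eqref{eq:l2} once $\eps$ and $\eta_0$ are small enough in terms of $R$.

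So $\dist(\alpha,\alpha^*)\le\eta/12$. We output $B+\hat U$, where $\hat U$ estimates $U(\alpha)$. It is $(\eta/2)$-accurate by Lemma~\ref{lem:update}.
\end{proof}

\section{Conclusion}

Second-price pacing equilibria can be approximated in polynomial time for every log-concave distribution of values. With a constant ratio between values and the reserve price, this holds at any inverse-polynomial precision. The reason is that log-concavity rules out the many separate niches on which the hardness reductions are built.

Several questions remain. We do not know whether the running time can be polynomial in $R$ and $1/\gamma$ simultaneously. Our proofs also do not cover lognormal values, or mixtures of a few log-concave distributions, both of which are natural models of advertising data. Finally, it would be interesting to turn the refinement step into a pacing dynamics, in which the platform controls a constant number of aggregate directions and the buyers adjust everything else from their own spend.

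\begin{thebibliography}{99}
\bibitem{AK} S.~Afiouni and C.~Kroer. Convergence of pacing dynamics in second-price auction markets. arXiv:2611.39388, 2026.
\bibitem{BB} M.~Bagnoli and T.~Bergstrom. Log-concave probability and its applications. \emph{Economic Theory}, 26, 2005.
\bibitem{BBW} S.~Balseiro, O.~Besbes and G.~Weintraub. Repeated auctions with budgets in ad exchanges: Approximations and design. \emph{Management Science}, 61(4), 2015.
\bibitem{BG} S.~Balseiro and Y.~Gur. Learning in repeated auctions with budgets: Regret minimization and equilibrium. \emph{Management Science}, 65(9), 2019.
\bibitem{BP} R.~Barlow and F.~Proschan. \emph{Mathematical Theory of Reliability}. Wiley, 1965.
\bibitem{Borell} C.~Borell. Convex set functions in $d$-space. \emph{Periodica Mathematica Hungarica}, 6, 1975.
\bibitem{Borgs} C.~Borgs, J.~Chayes, N.~Immorlica, K.~Jain, O.~Etesami and M.~Mahdian. Dynamics of bid optimization in online advertisement auctions. In \emph{WWW}, 2007.
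\bibitem{Cabre} X.~Cabr\'e. Elliptic PDE's in probability and geometry: Symmetry and regularity of solutions. \emph{Discrete and Continuous Dynamical Systems}, 20, 2008.
\bibitem{CN} A.~Caplin and B.~Nalebuff. Aggregation and imperfect competition: On the existence of equilibrium. \emph{Econometrica}, 59(1), 1991.
\bibitem{CMY} Chen, Morgenstern and Yang. Work on diffuse value distributions, 2026, as described in \cite{Liu}.
\bibitem{CKK} X.~Chen, C.~Kroer and R.~Kumar. The complexity of pacing for second-price auctions. arXiv:2103.13969, 2021.
\bibitem{CL} X.~Chen and Y.~Li. Constant inapproximability of pacing equilibria in second-price auctions. arXiv:2501.15295, 2025.
\bibitem{CKP} V.~Conitzer, C.~Kroer, D.~Panigrahi, O.~Schrijvers, E.~Sodomka, N.~Stier-Moses and C.~Wilkens. Pacing equilibrium in first-price auction markets. In \emph{EC}, 2019.
\bibitem{CKSM} V.~Conitzer, C.~Kroer, E.~Sodomka and N.~Stier-Moses. Multiplicative pacing equilibria in auction markets. \emph{Operations Research}, 2022.
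\bibitem{DFHM} A.~Deligkas, J.~Fearnley, A.~Hollender and T.~Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM}, 2024.
\bibitem{Gabaix} X.~Gabaix, D.~Laibson, D.~Li, H.~Li, S.~Resnick and C.~de~Vries. The impact of competition on prices with numerous firms. \emph{Journal of Economic Theory}, 165, 2016.
\bibitem{HYWL} Y.~Huang, Y.~Yan, Z.~Wang and Z.~Liu. Pacing equilibria in second-price auctions with few goods. arXiv:2605.09332, 2026.
\bibitem{Liu} Z.~Liu. Tight inapproximability of pacing and throttling equilibria in second-price auctions. arXiv:2608.16682, 2026.
\bibitem{MDC} Q.~M\'erigot, A.~Delalande and F.~Chazal. Quantitative stability of optimal transport maps and linearization of the 2-Wasserstein space. arXiv:1910.05954, 2019.
\bibitem{PP} C.~Papadimitriou and B.~Peng. Public goods games in directed networks. arXiv:2106.00718, 2021.
\bibitem{Prekopa} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum}, 34, 1973.
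\bibitem{YWL} Y.~Yan, Z.~Wang and Z.~Liu. Pacing equilibria in second-price auctions with few buyers. 2026.
\end{thebibliography}

\appendix

\section{Hardness without Log-Concavity}\label{app:hard}

For completeness, we adapt the known reductions \cite{CKK,CL} to our model. A \emph{threshold game} \cite{PP} is a directed graph. An $\eps$-equilibrium assigns $z_j\in[0,1]$ to each vertex so that the following holds, where $\sigma_j$ is the sum of $z_k$ over the in-neighbors of $j$: if $\sigma_j>1/2+\eps$ then $z_j\le\eps$, and if $\sigma_j<1/2-\eps$ then $z_j\ge1-\eps$. Finding one is PPAD-hard for every $\eps<1/6$, even with in-degrees $d_j\le2$ \cite{DFHM}.

Create one buyer for each vertex $j$, with budget $10+d_j+1/2$. Give her a private good of weight $10$, which only she values, at $2$. For each arc $k\to j$, create a good of weight $1$ that $j$ values at $8$ and $k$ values at $2$. Dividing all weights and budgets by the total weight gives a market with $R=8$ and inverse-polynomial budgets.

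Consider a $(\gamma,\gamma)$-approximate PE with $\gamma=1/100$, and let $z_j=(2\alpha_j-1)^+$. If $\alpha_j<(1-\gamma)/2$, then $j$ can win only the goods on her incoming arcs. She then spends at most $4$, contradicting (d). So every multiplier is at least $(1-\gamma)/2$, and $j$ wins the good of each arc $k\to j$ at price $1+z_k$.

If $z_j>0$, she also wins all of her private good, and (c) forces $\sigma_j\le1/2$. If $\sigma_j<1/2-13\gamma$, she spends less than a $1-\gamma$ fraction of her budget, and (d) forces $z_j=1$. Hence $z$ is a $0.13$-equilibrium.

\section{Removing the Reserve Price}\label{app:reserve}

Let $\mu$ be any log-concave distribution on $\R^n_{\ge0}$, scaled so that $\E[v_j]\le1$ for all $j$, and suppose there is no reserve price. We claim that for fixed $\gamma$, a $(\gamma,\gamma)$-approximate PE can be found in time polynomial in $n$ and $1/B_{\min}$.

Let $r=\gamma\min\{1,B_{\min}\}/10$. By Fact~\ref{fact:tail}, there is $V=O(\log(n/r))$ such that the event $v\notin[0,V]^n$ has probability at most $r$ and contributes at most $r$ to $\E[\max_jv_j]$. Condition $\mu$ on $[0,V]^n$, which preserves log-concavity. Apply Theorem~\ref{thm:ptas} with reserve price $r$, budgets $(1-\gamma/5)B$ and precision $\gamma/2$. After rescaling, $R=V/r$ is polynomially bounded.

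In the original market, use the same multipliers and the same allocation, and give every remaining good to its highest bidder. Conditions (a) and (b) hold. The additional goods raise a buyer's spend by at most $2r$, so (c) holds. Dropping the reserve price lowers her spend by at most $r$. A buyer with $\alpha_j<1$ therefore spends at least $(1-r)(1-\gamma/2)(1-\gamma/5)B_j-r\ge(1-\gamma)B_j$, which gives (d).

\end{document}
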